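\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Sharp regularity of the solution map for parabolic equations driven by rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
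\maketitle

\begin{abstract}
We consider linear uniformly parabolic equations with a transport term $\nabla u\cdot V\,d\bx$, where $\bx$ is a weak geometric $p$-rough path. Caruana and Friz showed that the solution is a continuous function of $\bx$ when $V$ has more than $p+3$ derivatives. We determine the order of smoothness of this function. If $p>2$, $V$ has H\"older regularity $\gamma>p-\frac32$ and the other data have matching regularity, it is of class $C^\theta$ for all
$\theta<\frac{p}{p-2}\min\{2\gamma-2p+3,\ \gamma-p+3\}$.
This exponent cannot be increased, even for the heat operator. In particular, the threshold for Lipschitz dependence on the rough path is $\gamma=p-1-\frac1p$. If $p\le2$ and $\gamma>\frac32-\frac2p$, the dependence is infinitely differentiable. As an application, Stratonovich SPDEs whose vector fields are H\"older continuous of any order above $\frac12$ depend smoothly on the noise.
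\end{abstract}

\section{Introduction}

The basic theorem of rough path theory \cite{Ly} says that the solution of $dy=V(y)\,d\bx$ is a continuous function of the $p$-rough path $\bx$, provided that $V$ has $\gamma>p$ derivatives. Under this assumption the solution map is even locally Lipschitz, and each further derivative of $V$ gives one more derivative of the map; see \cite{LL}, \cite[Chapters 10 and 11]{FV} and \cite{CL}. Rates of convergence and small noise expansions rest on these finer statements. The examples of Davie \cite{Da} show that uniqueness can fail for $\gamma<p$, and existence for $\gamma<p-1$.

Caruana and Friz \cite{CF} proved a continuity theorem for the equation
\begin{equation}\label{rpde}
du=L_tu\,dt-\nabla u\cdot V(y)\,d\bx_t,\qquad u(0,\cdot)=\phi,\qquad
L_t=\tfrac12a^{ik}(t,y)\partial_{ik}+b^i(t,y)\partial_i ,
\end{equation}
on $[0,T]\times\R^e$, with $V=(V_1,\dots,V_d)$ and $L_t$ uniformly elliptic. They assume that $\gamma>p+3$ and that $a,b,\phi$ have two bounded spatial derivatives, and they follow Kunita \cite{Ku} in composing $u$ with the flow of $V$. Viscosity methods lowered the requirement to $\gamma>p+2$ \cite{CFO}. For $p<3$ there are intrinsic solution theories \cite{DFS,HH,BFS}. In the same range, the rough stochastic differential equations of Friz, Hocquet and L\^e \cite{FHL} give locally Lipschitz dependence of the Feynman--Kac solution when $\gamma>p$. For $p<2$, Bugini, Coghi, L\^e and Ling \cite{BCLL} have recently used ellipticity to treat vector fields with one derivative in $L^m$, $m>e$.

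Our aim is to find how smooth the map $\bx\mapsto u$ is, for every $p\ge1$. For this introduction let $a,b,\phi$ be smooth, and measure $u$ in the uniform norm. We prove that for $p>2$ and $\gamma>p-\frac32$ the map is well defined and of class $C^\theta$ for every
\begin{equation}\label{intro}
\theta<\frac{p}{p-2}\,\min\{2\gamma-2p+3,\ \gamma-p+3\}.
\end{equation}
For $d\ge2$ we give an example in which this fails for every $\theta$ larger than the right-hand side. We do not decide the case of equality. Thus the map is H\"older continuous with an explicit exponent when $p-\frac32<\gamma\le p-1-\frac1p$, and it is Lipschitz on bounded sets when $\gamma>p-1-\frac1p$. Both values lie below the threshold for the existence of characteristics. For $p\le2$ the map is infinitely differentiable as soon as $\gamma>\frac32-\frac2p$.

The factor $p/(p-2)$ has a simple explanation. The diffusion erases an oscillation of frequency $N$ in time $N^{-2}$. During this time, a perturbation of the signal of size $\eps$ shifts its phase by only $\eps N^{1-2/p}$. A derivative in the signal should therefore cost $1-\frac2p$ derivatives in space. The second factor in \eqref{intro} is the rate at which the frequency $N$ part of $V$ ceases to affect $u$ as $N\to\infty$.

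To prove this we replace the flow of $V$, which need not exist, by a change of variables built one frequency at a time. It turns \eqref{rpde} into an equation with distributional drift, of the kind studied in \cite{FIR,ZZ}. Averaging along a coarse flow on a frequency dependent time scale is familiar from convex integration \cite{Is}, and the exchange of spatial regularity for regularity in a parameter from the perturbation theory of transfer operators \cite{GL}. Our counterexample combines fast small loops, in the spirit of \cite{Da}, with the drift that a travelling wave induces on a diffusing particle \cite{JL}.

Section \ref{sec:pre} fixes notation and defines smoothness on the space of rough paths. Section \ref{sec:rpde} contains the main results, Theorems \ref{thm:main} and \ref{thm:sharp}. Brownian and fractional Brownian signals are treated in Sections \ref{sec:bm} and \ref{sec:fbm}.

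\section{Preliminaries}\label{sec:pre}

Our reference for rough paths is \cite{FV}. A weak geometric $p$-rough path is a $\frac1p$-H\"older path $\bx:[0,T]\to G^{[p]}(\R^d)$ started at the unit. We write $\pi_n\bx_{t',t}$ for the level $n$ part of its increment, and set
\[
\|\bx\|=\max_{1\le n\le[p]}\sup_{t'<t}\frac{|\pi_n\bx_{t',t}|^{1/n}}{|t-t'|^{1/p}},\qquad
\rho_p(\bx,\bx')=\max_{1\le n\le[p]}\sup_{t'<t}\frac{|\pi_n(\bx_{t',t}-\bx'_{t',t})|}{|t-t'|^{n/p}} .
\]
The metric $\rho_p$ induces the topology used in \cite{CF}. A Lipschitz path is identified with its step-$[p]$ signature. An \emph{approximating sequence} for $\bx$ is a sequence of Lipschitz paths $x^n$ with $\sup_n\|x^n\|<\infty$ whose signatures converge uniformly to $\bx$. There is always one with $\|x^n\|\le C\|\bx\|$. We use the following facts about smooth vector fields \cite[Chapters 10 and 11]{FV}.

\begin{theorem}\label{thm:flow}
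Let $U=(U_1,\dots,U_d)$ range over a bounded subset of $C_b^\infty$ and $x$ over Lipschitz paths with $\|x\|\le K$. Let $\Phi_t$ be the flow of $dy=U(y)\,dx$. Then $\Phi_t^{\pm1}-\id$ and $|t-t'|^{-1/p}(\Phi^{\pm1}_t-\Phi^{\pm1}_{t'})$ stay in a bounded subset of $C_b^\infty$. For fixed $U$, the maps $\Phi_t^{\pm1}-\id$ converge in every $C_b^k$, uniformly in $t$, along any approximating sequence.
\end{theorem}

If $U$ depends smoothly on finitely many parameters, we may adjoin them as coordinates. The theorem then also bounds derivatives in the parameters.

Rough paths do not form a linear space, and a line $x+\eps h$ only makes sense once the mixed iterated integrals of $x$ and $h$ are given. For a weak geometric $p$-rough path $\bz$ over $\R^d\oplus\R^d$, let $\bz^\eps$ be its image under $P_\eps(x,h)=x+\eps h$.

\begin{definition}\label{def:class}
Let $\theta>0$. A map $\Pi$ from weak geometric $p$-rough paths to a Banach space $\X$ is \emph{of class $C^\theta$} if, for every $K$, the curves $\eps\mapsto\Pi(\bz^\eps)$ with $\|\bz\|\le K$ form a bounded subset of the H\"older space $C^\theta([-1,1];\X)$. For integer $\theta$ we ask that the derivative of order $\theta-1$ be Lipschitz.
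\end{definition}

Since $\rho_p(\bz^\eps,\bz^{\eps'})\le C(K)|\eps-\eps'|$, a map which is $\theta$-H\"older on bounded sets, $\theta\le1$, is of class $C^\theta$. The next lemma gives the converse for non-integer $p$. It uses the extension theorem of Lyons and Victoir \cite{LV}: if $2\le n<p$, a $\frac1p$-H\"older path in $G^{n-1}$ lifts to a $\frac1p$-H\"older path in $G^n$, whose norm is bounded in terms of the norm of the given path.

\begin{lemma}\label{lem:line}
Let $p\notin\mathbb N$, $\|\bx\|,\|\bx'\|\le K$ and $0<\delta=\rho_p(\bx,\bx')\le1$. There is a $\bz$ with $\|\bz\|\le C(K)$, $\bz^0=\bx$ and $\bz^\delta=\bx'$.
\end{lemma}

\begin{proof}
At level one take $(x,(x'-x)/\delta)$. Suppose that the levels below $n\le[p]$ are constructed, and let $\tilde\bz$ be a Lyons--Victoir lift to level $n$. By Chen's relation, $\pi_n(\bx_{t',t}-\tilde\bz^0_{t',t})$ and $\pi_n(\bx'_{t',t}-\tilde\bz^\delta_{t',t})$ are the increments of paths $f$ and $f'$ with values in the Lie polynomials of degree $n$. Both $f$ and $g=(f'-f)/\delta$ have $\frac np$-H\"older norm at most $C(K)$. Let $\iota_\kappa v=(v,\kappa v)$, and add to the level $n$ part of $\tilde\bz$ the Lie valued path
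\[
\iota_0^{\otimes n}f+\frac1n\,\frac{d}{d\kappa}\Big|_{\kappa=0}\iota_\kappa^{\otimes n}g .
\]
As $P_\eps\iota_\kappa=(1+\eps\kappa)I$, its image under $P_\eps^{\otimes n}$ is $f+\eps g$. This is $f$ for $\eps=0$ and $f'$ for $\eps=\delta$, as required.
\end{proof}

We turn to function spaces, for which we refer to \cite[Chapter 2]{BCD}. Let $\Delta_j$, $j\ge0$, be Littlewood--Paley projections, with spectrum in $\{|\xi|\le2\}$ for $j=0$ and in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ otherwise. For $\sigma\in\R$, the H\"older--Zygmund space $\C^\sigma$ has the norm $\|f\|_\sigma=\sup_j2^{j\sigma}\|\Delta_jf\|_\infty$. For $\sigma>0$ it contains $\mathrm{Lip}^\sigma$, with equality if $\sigma\notin\mathbb N$. The norm is log-convex in $\sigma$, and
\begin{equation}\label{product}
\|fg\|_{\min\{\sigma,\sigma'\}}\lesssim\|f\|_\sigma\|g\|_{\sigma'}\qquad\text{if }\sigma+\sigma'>0 .
\end{equation}
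For $\sigma>0$ we also have $\|fg\|_\sigma\lesssim\|f\|_\sigma\|g\|_\infty+\|f\|_\infty\|g\|_\sigma$. We write $L^\infty\C^\sigma$ for the bounded weakly measurable families $(f_t)_{t\le T}$ in $\C^\sigma$, and $C^\alpha_t\C^\sigma$ for the $\alpha$-H\"older ones. A function of $(t,y)$ is called \emph{smooth in space} if it and all its spatial derivatives are bounded.

\begin{lemma}\label{lem:comp}
Let $s>1$ and $1-s<\sigma\le s$ be non-integers. Let $\Psi$ be a smooth diffeomorphism with $\|\Psi^{\pm1}-\id\|_s\le K$. Then $\|f\circ\Psi\|_\sigma\le C(K)\|f\|_\sigma$ for $f\in C_b^\infty$.
\end{lemma}

\begin{proof}
For $\sigma>0$ this is the chain rule. For $\sigma<0$, assume the claim for $\sigma+1$. Using $(1-\Delta)^{-1}$, write $f=f_0+\partial_mf_m$ with $\|f_m\|_{\sigma+1}\lesssim\|f\|_\sigma$ for $0\le m\le e$. Then
\[
f\circ\Psi=f_0\circ\Psi+\big((D\Psi)^{-1}\big)_{lm}\,\partial_l(f_m\circ\Psi),
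\]
and \eqref{product} applies because $(D\Psi)^{-1}$ is bounded in $\C^{s-1}$.
\end{proof}

\section{Rough partial differential equations}\label{sec:rpde}

It is convenient to measure all the data by one number $r$, which is essentially the spatial regularity of the solution. We put $q=\max\{p,2\}$.

\begin{condition}\label{cond}
We have $r>\frac32$, the matrix $a$ is symmetric and uniformly elliptic, and
\[
a\in L^\infty\C^{r-1},\quad b\in L^\infty\C^{r-2},\quad\phi\in\C^r,\quad V\in\C^\gamma,\qquad
\gamma=r-2+q-\frac qp=\begin{cases}r+p-3,&p\ge2,\\ r-2/p,&p\le2.\end{cases}
\]
\end{condition}

The hypotheses of \cite{CF} imply this condition with $r=2$. For a Lipschitz signal $x$, the total drift $b-V\dot x$ lies in $L^\infty\C^{r-2}$. By a solution we then mean a function $u$ which belongs to $L^\infty\C^s$ for some $s>\frac32$ and satisfies the integrated equation in the sense of distributions. The products are defined by \eqref{product}, and every $C_b^{1,2}$ solution is a solution in this sense. For rough signals we keep the notion of \cite{CF}.

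\begin{definition}
A \emph{solution} of \eqref{rpde} driven by $\bx$ is a limit point, in the uniform norm on $[0,T]\times\R^e$, of the solutions driven by an approximating sequence for $\bx$.
\end{definition}

Implicit constants may depend on $T,p,d,e$, on the exponents and the number of derivatives taken, on the ellipticity constant, and on bounds for the norms of the data and the rough path norm of the signal. They never depend on the Lipschitz constant of the signal. A bound by $N^{c+}$ means a bound by $N^{c'}$ for every $c'>c$.

\subsection{Linear parabolic estimates}

In this subsection $s>\frac32$ and $\mathcal L=\frac12a:D^2+b\cdot\nabla$, where $a\in L^\infty\C^{s-1}$ is uniformly elliptic and $b\in L^\infty\C^{s-2}$. Estimates of the following type are well known (cf.\ \cite{FIR,ZZ}). We give a proof because the whole range of $\beta$ matters here.

\begin{proposition}\label{prop:schauder}
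Let $3-s<\beta\le s$. If $v\in L^\infty\C^\beta$ solves $\partial_tv=\mathcal Lv+f$, then
\[
\|v\|_{L^\infty\C^\beta}\lesssim\|v_0\|_\beta+\|f\|_{L^\infty\C^{\beta-2}} .
\]
\end{proposition}

\begin{proof}
Fix $0<\delta<\min\{\frac12,\beta+s-3\}$ and let $N=2^j$. By \eqref{product}, $\|b\cdot\nabla v\|_{\beta-2}\lesssim\|v\|_{\beta-\delta}$. We claim that also
\begin{equation}\label{comm}
\|\Delta_j(a:D^2v)-a:D^2\Delta_jv\|_\infty\lesssim N^{2-\beta}\|v\|_{\beta-\delta}.
\end{equation}
Normalize $\|v\|_{\beta-\delta}=1$ and split $v=\sum_l\Delta_lv$. The terms with $|l-j|\le3$ contribute $O(N^{-1/2}N^{2-\beta+\delta})$, since $a$ is $\frac12$-H\"older. For the other terms, only the blocks of $a$ with frequency comparable to $2^{\max\{j,l\}}$ contribute. Their sum is at most a constant times
\[
\sum_{l>j}2^{l(3-s-\beta+\delta)}+N^{1-s}\sum_{l<j}2^{l(2-\beta+\delta)}\lesssim N^{2-\beta}.
\]
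This proves \eqref{comm}.

Now let $j\ge1$ and freeze $a$ at a point $y_0$. Then $\partial_t\Delta_jv=\frac12a(t,y_0):D^2\Delta_jv+G$, where $G$ has spectrum in the $j$-th annulus and
\[
|G(t,y)|\lesssim N^{2-\beta}\big(\|f_t\|_{\beta-2}+\|v_t\|_{\beta-\delta}\big)(1+N|y-y_0|).
\]
On this annulus the frozen propagator from $t'$ to $t$ is convolution with a kernel $k$ such that $\int|k(y)|(1+N|y|)\,dy\lesssim\ee^{-cN^2(t-t')}$. This follows by rescaling its Gaussian symbol to the unit annulus and differentiating it. Duhamel's formula, evaluated at $y_0$, gives
\[
m(t):=\sup_{t'\le t}\|v_{t'}\|_\beta\lesssim\|v_0\|_\beta+\|f\|_{L^\infty\C^{\beta-2}}+\sup_{t'\le t}\|v_{t'}\|_{\beta-\delta},
\]
the block $j=0$ being bounded by the last term. By interpolation we may replace $\beta-\delta$ by $\beta-2$. The equation gives $\|v_t\|_{\beta-2}\lesssim\|v_0\|_\beta+\|f\|_{L^\infty\C^{\beta-2}}+\int_0^tm$, and Gronwall's lemma concludes.
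\end{proof}

We also need source terms which are only of Young regularity in time; compare \cite{GLT,BCLL}. Suppose that
\begin{equation}\label{salpha}
\tfrac32<s<2,\qquad\tfrac12<\alpha<\tfrac14(2s-1),
\end{equation}
and define
\[
E^\sigma=L^\infty\C^\sigma\cap C_t^\alpha\C^{\sigma-2\alpha},\qquad
\|f\|_F=\inf\big\{\|X\|_{E^s}+\|f'\|_{L^\infty\C^{s-2}}:\ f=\partial_tX+f'\big\}.
\]
We use these norms only for a priori estimates. Here and in the next lemma, $X,g,v$ are Lipschitz in time, and they, their time derivatives and $f,f'$ are smooth in space.

\begin{lemma}\label{lem:young}
Under \eqref{salpha},
\[
\|gf\|_F\lesssim\|g\|_{E^{s-1}}\|f\|_F,\qquad\|v\|_{E^s}\lesssim\|v_0\|_s+\|\partial_tv-\mathcal Lv\|_F .
\]
\end{lemma}

\begin{proof}
For the first bound, by \eqref{product} it suffices to treat $k=g\,\partial_tX$ with $\|g\|_{E^{s-1}}=\|X\|_{E^s}=1$. Since $2s-1-4\alpha>0$, multiplication maps $\C^{s-1-2\alpha}\times\C^{s-2\alpha}$ into $\C^{s-1-2\alpha}$. The estimate for Young integrals and \eqref{product} give
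\[
\Big\|\int_{t'}^tk-g_{t'}(X_t-X_{t'})\Big\|_{s-1-2\alpha}\lesssim|t-t'|^{2\alpha},\qquad
\|g_{t'}(X_t-X_{t'})\|_{s-2\alpha}\lesssim|t-t'|^\alpha .
\]
If $|t-t'|\le4^{-j}$, then $2^j|t-t'|^\alpha\le1$, and so $\|\int_{t'}^t\Delta_jk\|_\infty\lesssim2^{-js}(4^j|t-t'|)^\alpha$. On longer intervals additivity gives the bound $2^{-js}4^j|t-t'|$. Put
\[
X_j(t)=\int_0^t\ee^{-4^j(t-t')}\Delta_jk_{t'}\,dt'.
\]
An integration by parts shows that $\|X_j\|_\infty\lesssim2^{-js}$. As $\partial_tX_j=\Delta_jk-4^jX_j$, we also have $\|X_j(t)-X_j(t')\|_\infty\lesssim2^{-js}(4^j|t-t'|)^\alpha$. Hence $k=\partial_t\sum_jX_j+\sum_j4^jX_j$ is a decomposition with bounded norms.

For the second bound let $\partial_tv-\mathcal Lv=\partial_tX+f'$. Then $v-X$ solves the equation with source $f'+\mathcal LX\in L^\infty\C^{s-2}$. Proposition \ref{prop:schauder} bounds it in $L^\infty\C^s$, and the equation bounds its time derivative in $L^\infty\C^{s-2}$. Interpolation bounds it in $E^s$.
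\end{proof}

\subsection{A substitute for the flow}

Until Theorem \ref{thm:main} we fix a Lipschitz path $z=(x,h)$ in $\R^d\oplus\R^d$ with $\|z\|\le K$, extended by constants outside $[0,T]$. The signal is $x^\eps=x+\eps h$, $|\eps|\le1$.

For $\lambda\ge0$ we write $j=[\lambda]$, $N=2^j$ and $S_\lambda=\sum_{i<j}\Delta_i+(\lambda-j)\Delta_j$. The truncated data are
\[
V^\lambda=S_\lambda V,\qquad(a^\lambda,b^\lambda,\phi^\lambda)=S_{\lambda+j_0}(a,b,\phi),
\]
where the integer $j_0$ is so large that the $a^\lambda$ are elliptic uniformly in $\lambda$. Note that $V^0=0$. We identify vector fields with first order operators, and set
\[
A^\lambda=V^\lambda\dot x^\eps,\qquad L^\lambda=\tfrac12a^\lambda:D^2+b^\lambda\cdot\nabla,\qquad\HH^\lambda=\partial_t+A^\lambda-L^\lambda .
\]
By classical theory (see for instance \cite{KP}), the problem $\HH^\lambda u^\lambda=0$, $u^\lambda_0=\phi^\lambda$ has a solution which is smooth in space and obeys the maximum principle. It depends smoothly on $\eps$ and on $\lambda\in[j,j+1]$. All estimates below are uniform in $\lambda$, $\eps$ and time.

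We first write the increment $\partial_\lambda A^\lambda$ as a derivative along the flow of $A^\lambda$ plus a drift that is bounded in time.

\begin{lemma}\label{lem:scale}
There are vector fields $Z=Z^\lambda_t$ and $R=R_t^\lambda$, smooth in $(\eps,y)$, such that $Z_0=0$ and
\begin{equation}\label{homological}
\partial_tZ+[A^\lambda,Z]+R=\partial_\lambda A^\lambda
\end{equation}
for almost every $(\lambda,t)$. For all $k\ge0$ they satisfy
\begin{align}
\|\partial_\eps^kZ_t\|_\sigma\lesssim N^{\sigma-r},\qquad\|\partial_\eps^kR_t\|_\sigma&\lesssim N^{\sigma+2-r}&&\text{if }\sigma>-\min\{r-1,2\},\label{ZR}\\
\|\partial_\eps^k(Z_t-Z_{t'})\|_\sigma&\lesssim N^{\sigma+1-r}|t-t'|^{1/q}&&\text{if }\sigma\ge0.\label{Ztime}
\end{align}
\end{lemma}

\begin{proof}
Let $Y_{t',t}$ solve $\partial_tY+[A^\lambda,Y]=\partial_\lambda A^\lambda$ with $Y_{t',t'}=0$. With $\tau=N^{-q}$, put
\[
Z_t=\frac1\tau\int_{t-\tau}^tY_{t',t}\,dt',\qquad R_t=\frac1\tau\,Y_{t-\tau,t}.
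\]
Differentiation gives \eqref{homological}. We have $Z_0=0$ because the signal is constant at negative times.

To estimate $Y$ we rescale. Let $\nu=q/p\ge1$ and
\[
U(y)=N^{1-\nu}V^\lambda(y/N),\qquad W(y)=N^\gamma(\Delta_jV)(y/N),\qquad\hat z_t=N^\nu(z_{t'+\tau t}-z_{t'}),\quad0\le t\le1 .
\]
Then $\|\hat z\|\le K$. Denote by $\hat Y[U,W]$ the solution of $d\hat Y+[U_i,\hat Y]\,d\hat x^{\eps,i}=W_i\,d\hat x^{\eps,i}$, $\hat Y_0=0$. Since $N^{-\nu-\gamma}=\tau N^{2-r}$,
\begin{equation}\label{rescale}
Y_{t',t'+\tau t}(y)=\tau N^{2-r}\,\hat Y_t[U,W](Ny).
\end{equation}
Fix $0<\sigma_0<\min\{r-1,2\}$. As $\gamma\ge r-\nu$, Bernstein's inequality gives
\begin{equation}\label{Usmall}
\|D^lU\|_\infty\lesssim N^{-l}\sum_{i\le j}2^{i(l+1-r)}\lesssim N^{-\min\{l,\sigma_0\}},\qquad l=0,1,2 .
\end{equation}
Both $U$ and $W$ have spectrum in a fixed ball. Hence $W$ and $N^{\min\{l,\sigma_0\}}D^lU$ are bounded in $C_b^\infty$.

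If $\Phi^\kappa$ is the flow of $(U+\kappa W)\,d\hat x^\eps$, then $\hat Y_t[U,W]=\partial_\kappa\Phi_t^\kappa|_{\kappa=0}\circ(\Phi_t^0)^{-1}$. We apply Theorem \ref{thm:flow} with the driver $\hat z$ and the parameters $\kappa,\eps$. It shows that $\partial_\eps^k\hat Y_t$ and its $\frac1p$-H\"older quotients in time are bounded in $C_b^\infty$. With one more parameter, it also bounds their derivatives with respect to $U$ in directions from a bounded subset of $C_b^\infty$.

For negative $\sigma$ we must show that $\hat Y$ oscillates. We may assume that $j\ge1$. Then $W=\Delta W'$ with $W'$ bounded in $C_b^\infty$. Put $H(\xi,y)=\hat Y_t[U(\cdot+\xi),W'](y)$. By translation invariance, $\hat Y_t[U,W'(\cdot-\xi)](y)=H(\xi,y-\xi)$. Taking the Laplacian in $\xi$ at $\xi=0$, we find
\[
\hat Y_t[U,W]=\Delta_yH-2\nabla_y\cdot\nabla_\xi H+\Delta_\xi H .
\]
By \eqref{Usmall} and the bounds on the first two derivatives with respect to $U$,
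\[
|\partial_\eps^kH|\lesssim1,\qquad|\partial_\eps^k\nabla_\xi H|\lesssim N^{-\min\{1,\sigma_0\}},\qquad
|\partial_\eps^k\Delta_\xi H|\lesssim N^{-\sigma_0}+N^{-2\min\{1,\sigma_0\}}\lesssim N^{-\sigma_0}.
\]
Returning to \eqref{rescale}, we obtain for $0\le t-t'\le\tau$ and every $l$
\[
\|\Delta_i\partial_\eps^kY_{t',t}\|_\infty\lesssim\tau N^{2-r}\min\big\{(2^i/N)^{\sigma_0},\ (N/2^i)^l\big\}.
\]
Thus $\|\partial_\eps^kY_{t',t}\|_\sigma\lesssim\tau N^{\sigma+2-r}$ for $\sigma\ge-\sigma_0$. This proves \eqref{ZR}, because $\tau\le N^{-2}$.

Finally, the left side of \eqref{Ztime} is at most a constant times $\tau N^{\sigma+2-r}\min\{1,(|t-t'|/\tau)^{1/p}\}$, by the H\"older bound for $\hat Y$. Since $p\le q$ and $\tau^{1-1/q}\le N^{-1}$, this proves \eqref{Ztime}.
\end{proof}

We now integrate $Z$ in the scale variable $\lambda$, keeping $t$ and $\eps$ fixed:
\[
\partial_\lambda\Psi_t=Z_t^\lambda\circ\Psi_t,\qquad\Psi_t|_{\lambda=0}=\id,\qquad\Theta_t=\Psi_t^{-1}.
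\]
At $t=0$ both maps are the identity. Let $s\in(\frac32,r)$ be a non-integer. By \eqref{ZR}, $\int_0^\infty\|Z^\lambda_t\|_s\,d\lambda\lesssim1$. By the usual H\"older estimates for ordinary differential equations, the flow of $Z$ between any two values of $\lambda$ satisfies the hypothesis of Lemma \ref{lem:comp} uniformly. In particular $\Psi$ and $\Theta$ do. The point of the next proposition is that $\Theta$ can be differentiated in $\eps$ with no loss of regularity.

\begin{proposition}\label{prop:theta}
Let $s\in(\frac32,r)$ be a non-integer. There are a uniformly elliptic matrix $\mathsf a$ and a vector field $\mathsf b$ such that
\begin{equation}\label{conj}
\big(\HH^\lambda(v\circ\Theta)\big)\circ\Psi=\partial_tv-\tfrac12(\mathsf a\circ\Psi):D^2v-(\mathsf b\circ\Psi)\cdot\nabla v
\end{equation}
for every $v$ that is smooth in space and Lipschitz in time. For all $k,l\ge0$,
\begin{align}
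\|\partial_\eps^kD^l(\Theta_t-\id)\|_s+|t-t'|^{-1/q}\|\partial_\eps^kD^l(\Theta_t-\Theta_{t'})\|_{s-1}&\lesssim N^l,\label{Theta}\\
\|\partial_\eps^kD^l\mathsf a_t\|_{s-1}+\|\partial_\eps^kD^l\mathsf b_t\|_{s-2}&\lesssim N^l.\label{ab}
\end{align}
\end{proposition}

\begin{proof}
Let $\sigma$ be $s-1$ or $s-2$, and let $*$ stand for bilinear maps with constant coefficients. Suppose that
\begin{equation}\label{transport}
\partial_\lambda f+Z_t\cdot\nabla f=DZ_t*f+g,\qquad f|_{\lambda=0}=0,\qquad\|\partial_\eps^kD^lg\|_\sigma\lesssim N^{l+s-r}\quad\text{for all }k,l.
\end{equation}
We claim that $f_{k,l}=\partial_\eps^kD^lf$ satisfies $\|f_{k,l}\|_\sigma\lesssim N^l$. Indeed, $(\partial_\lambda+Z_t\cdot\nabla)f_{k,l}$ is the sum of $\partial_\eps^kD^lg$ and terms
\[
\partial_\eps^mD^iZ_t*f_{k-m,\,l+1-i},\qquad0\le m\le k,\quad0\le i\le l+1,\quad(m,i)\ne(0,0).
\]
By \eqref{product} and \eqref{ZR}, the first factor acts on $\C^\sigma$ with norm $O(N^{i-1+s-r})$. We use induction on $k$ and, for fixed $k$, on $l$. All terms with $(m,i)\ne(0,1)$ are then $O(N^{l+s-r})$. Integrating along the flow of $Z$ and using Lemma \ref{lem:comp}, we get
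\[
\|f_{k,l}(\lambda)\|_\sigma\lesssim\int_0^\lambda2^{\lambda'(s-r)}\big(2^{\lambda'l}+\|f_{k,l}(\lambda')\|_\sigma\big)\,d\lambda'.
\]
Gronwall's lemma proves the claim.

We have $(\partial_\lambda+Z\cdot\nabla)\Theta=0$. Hence $f=D\Theta_t-I$ satisfies \eqref{transport} with $\sigma=s-1$ and $g=-DZ_t$. Given this, so does $f=|t-t'|^{-1/q}(\Theta_t-\Theta_{t'})$, with $g=-|t-t'|^{-1/q}(Z_t-Z_{t'})\cdot\nabla\Theta_{t'}$, by \eqref{Ztime}. As $\Theta_0=\id$, these two bounds give \eqref{Theta}.

Next let $Q=(\partial_t+A^\lambda)\Theta$, which vanishes at $\lambda=0$. By \eqref{homological}, $[\partial_\lambda+Z,\partial_t+A^\lambda]=R$, so that
\[
(\partial_\lambda+Z\cdot\nabla)Q=R\cdot\nabla\Theta .
\]
This is \eqref{transport} with $\sigma=s-2$, by \eqref{ZR} and \eqref{Theta}. The chain rule gives \eqref{conj} with
\[
\mathsf a=D\Theta\,a^\lambda D\Theta^{\top},\qquad\mathsf b=L^\lambda\Theta-Q .
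\]
Now \eqref{ab} follows from \eqref{product} and Bernstein's inequality for $a^\lambda$ and $b^\lambda$. The matrix $\mathsf a$ is uniformly elliptic because $D\Psi$ is bounded.
\end{proof}

Combining \eqref{conj}, Lemma \ref{lem:comp} and Proposition \ref{prop:schauder}, with $s$ close to $r$, we obtain
\begin{equation}\label{euler}
\|w\|_{L^\infty\C^\beta}\lesssim\|w_0\|_\beta+\|\HH^\lambda w\|_{L^\infty\C^{\beta-2}}\qquad\text{for }3-r<\beta<r,\ \beta\notin\mathbb Z .
\end{equation}
In particular $u^\lambda$ is bounded in $L^\infty\C^s$ for every $s<r$.

\subsection{Regularity of the solution map}

The main theorem will follow from two propositions. The first gives the cost of a derivative in the signal.

\begin{proposition}\label{prop:cost}
For every $\mu>1-\frac2q$ and all $k,l\ge0$, we have $\|\partial_\eps^kD^lu^\lambda\|_\infty\lesssim N^{k\mu+l}$.
\end{proposition}

Differentiating \eqref{conj} directly would cost a full factor $N$, since the coefficients are composed with $\Psi$. We shall use coordinates which follow the perturbation of $\Psi$ only over times shorter than $N^{-2}$.

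\medskip
\begin{proof}
Choose $s<r$ and $\alpha$ as in \eqref{salpha}. Decreasing $\mu$ and $\alpha$, we may assume that $\mu=2\alpha-\frac2q$. Fix $\eps_0$ and write $\eps=\eps_0+N^{-\mu}\zeta$. In this proof $\Theta^\eps,\Psi^\eps$ depend on $\zeta$, while $\Theta,\Psi$ denote their values at $\zeta=0$.

\smallskip
\emph{Step 1: rules of calculation.} Call a function $f(\zeta,t,y)$ \emph{tame} in a normed space if, for each $k,l\ge0$, the function $\partial_\zeta^k(N^{-1}D)^lf|_{\zeta=0}$ has norm $O(1)$ there. Let $\T^\sigma$ be the class of functions that are tame in $L^\infty\C^\sigma$. We want to show that $u^\lambda\in\T^{s-1}$.

By \eqref{product}, $\T^{s-1}$ is an algebra and $\T^{s-2}$ is a module over it. Call a family $\Gamma$ of maps of $\R^e$ \emph{admissible} if $D\Gamma$ and $N\partial_\zeta\Gamma$ lie in $\T^{s-1}$. We have
\begin{equation}\label{chain}
\begin{aligned}
\partial_\zeta(f\circ\Gamma)&=(\partial_\zeta f)\circ\Gamma+\big((N^{-1}Df)\circ\Gamma\big)\,N\partial_\zeta\Gamma,\\
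N^{-1}D(f\circ\Gamma)&=\big((N^{-1}Df)\circ\Gamma\big)\,D\Gamma .
\end{aligned}
\end{equation}
Since $0<s-1<1$, composition with a Lipschitz map preserves $\C^{s-1}$. So composition with an admissible family preserves $\T^{s-1}$, and therefore $\T^s$. By Lemma \ref{lem:comp} it also preserves $\T^{s-2}$ if $\Gamma|_{\zeta=0}=\Psi$. The map $\Theta$ is admissible by \eqref{Theta}. So is $\Psi$, as one sees by differentiating $D\Psi=(D\Theta)^{-1}\circ\Psi$ repeatedly.

\smallskip
\emph{Step 2: the new coordinates.} Let $X=\Theta^\eps\circ\Psi-\id$, extended by zero to $t<0$. We claim that
\begin{equation}\label{Xtame}
N^\mu X\text{ is tame in }L^\infty\C^s\cap C_t^{1/q}\C^{s-1}.
\end{equation}
At $\zeta=0$ we have $X=0$ and, for $k\ge1$, $\partial_\zeta^kX=N^{-k\mu}g\circ\Psi$ with $g=\partial_\eps^k\Theta^\eps|_{\eps=\eps_0}$. By \eqref{Theta}, $g$ is tame in the space in \eqref{Xtame}. By Step 1, it only remains to bound $g_{t'}\circ\Psi_t-g_{t'}\circ\Psi_{t'}$. We use
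\begin{equation}\label{mean}
f\circ\Gamma_1-f\circ\Gamma_0=\Big(\int_0^1Df\circ\big(\Gamma_0+\kappa(\Gamma_1-\Gamma_0)\big)\,d\kappa\Big)(\Gamma_1-\Gamma_0),
\end{equation}
noting that convex combinations of admissible maps are admissible. Applied to
\[
\Psi_t-\Psi_{t'}=(\Psi_{t'}\circ\Theta_{t'}-\Psi_{t'}\circ\Theta_t)\circ\Psi_t,
\]
it shows that $|t-t'|^{-1/q}(\Psi_t-\Psi_{t'})$ is tame in $\C^{s-1}$. A second application, with $f=g_{t'}$, proves \eqref{Xtame}.

Let $\bar X_t=N^2\int_{t-N^{-2}}^tX_{t'}\,dt'$. Averaging changes a function of unit $\frac1q$-H\"older norm by at most $N^{-2/q}$, and the average has $\alpha$-H\"older seminorm at most $N^{2\alpha-2/q}=N^\mu$. Since $1-\frac2q\le\mu$, it follows from \eqref{Xtame} that
\begin{equation}\label{Xbar}
\bar X\text{ is tame in }E^s,\qquad N(\bar X-X)\in\T^{s-1}.
\end{equation}
Define $\Gamma=\Psi^\eps\circ(\id+\bar X)$. For $\zeta$ near $0$ this is a diffeomorphism, equal to $\Psi$ at $\zeta=0$. Put $\eta=N(\Gamma-\Psi)$. Since $\Theta^\eps\circ\Gamma-\Theta^\eps\circ\Psi=\bar X-X$, formula \eqref{mean} gives
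\[
\Big(\int_0^1D\Theta^\eps\circ(\Psi+\kappa\eta/N)\,d\kappa\Big)\eta=N(\bar X-X).
\]
At $\zeta=0$ we have $\eta=0$, and the matrix on the left is $(D\Psi)^{-1}$. Differentiating $k$ times therefore expresses $\partial_\zeta^k\eta|_{\zeta=0}$, through \eqref{chain}, as a polynomial in elements of $\T^{s-1}$ and lower $\zeta$-derivatives of $\eta$. By induction $\eta\in\T^{s-1}$. Hence $\Gamma=\Psi+\eta/N$ is admissible.

\smallskip
\emph{Step 3: the equation in these coordinates.} Let $w=u^\lambda\circ\Gamma$ and $J=(I+D\bar X)^{-1}$. By \eqref{conj},
\begin{equation}\label{weq}
\partial_tw=\tfrac12\tilde a:D^2w+\tilde b\cdot\nabla w+c\cdot\nabla w,\qquad w_0=\phi^\lambda,
\end{equation}
where
\[
\tilde a=J(\mathsf a\circ\Gamma)J^\top,\qquad
\tilde b^l=J_{li}\,(\mathsf b^i\circ\Gamma)+\tfrac12(\mathsf a^{ik}\circ\Gamma)J_{mi}\,\partial_mJ_{lk},\qquad c=J\,\partial_t\bar X .
\]
By \eqref{ab}, \eqref{Xbar} and Step 1, $\tilde a\in\T^{s-1}$ and $\tilde b\in\T^{s-2}$. Moreover $c=\partial_t\bar X-(D\bar X)c$, where $\partial_t\bar X$ is tame in $F$, $D\bar X$ is tame in $E^{s-1}$, and both vanish at $\zeta=0$. The product estimate of Lemma \ref{lem:young} and induction on the number of $\zeta$-derivatives show that $c$ is tame in $F$. Also $c|_{\zeta=0}=0$.

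Apply $\partial_\zeta^k(N^{-1}D)^l$ to \eqref{weq} at $\zeta=0$, and call the resulting unknown $w_{k,l}$. It solves
\[
\partial_tw_{k,l}=\tfrac12(\mathsf a\circ\Psi):D^2w_{k,l}+(\mathsf b\circ\Psi)\cdot\nabla w_{k,l}+f_{k,l},
\]
with initial value bounded in $\C^s$. By Leibniz's rule, \eqref{product} and Lemma \ref{lem:young},
\[
\|f_{k,l}\|_F\lesssim\sum_{k'+l'<k+l}\|w_{k',l'}\|_{E^s}.
\]
The second estimate of Lemma \ref{lem:young} and induction show that $w$ is tame in $E^s$.

Finally, by \eqref{chain}, at $\zeta=0$ the difference $\partial_\zeta^kw-(\partial_\zeta^ku^\lambda)\circ\Psi$ is a sum of terms $(\partial_\zeta^{k'}(N^{-1}D)^lu^\lambda)\circ\Psi$ with $k'<k$, multiplied by $\zeta$-derivatives of $\eta$. Composing with $\Theta$, we find by induction on $k$ that $u^\lambda\in\T^{s-1}$. Since $\partial_\eps=N^\mu\partial_\zeta$ and $\eps_0$ was arbitrary, the proposition follows.
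\end{proof}

The second proposition measures the effect of one frequency block. Let $\X^\beta=L^\infty\C^\beta$ for $\beta>0$, and let $\X^0=C_b([0,T]\times\R^e)$ with the uniform norm.

\begin{proposition}\label{prop:rate}
For $0\le\beta<r$ and $N=2^j$, we have $\|u^{j+1}-u^j\|_{\X^\beta}\lesssim N^{-\min\{2r-3,\,r-\beta\}+}$.
\end{proposition}

\begin{proof}
Let $\lambda\in(j,j+1)$, and drop the superscript $\lambda$. We know that $\|u_t\|_s\lesssim1$ for $s<r$ and that $\|D^lu\|_\infty\lesssim N^l$ for all $l$. Interpolation with $l$ large gives
\begin{equation}\label{uhigh}
\|u_t\|_\sigma\lesssim N^{\max\{\sigma-r,0\}+}\qquad\text{for all }\sigma .
\end{equation}

Put $\beta_0=\max\{3-r,0\}$. Suppose first that $\beta\in(\beta_0,\frac32)$ and $\beta\ne1$, and choose $s\in(\frac32,r)$ with $\beta+s>3$. Let $w=\partial_\lambda u+Z\cdot\nabla u$. Then $\|w_0\|_\beta=\|\partial_\lambda\phi\|_\beta\lesssim N^{\beta-r}$. By \eqref{homological},
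\[
\HH w=-R\cdot\nabla u+(\partial_\lambda L)u-[L,Z]u=f_1+f_2+f_3,
\]
where
\begin{align*}
f_1&=\big(\partial_\lambda b-R-\tfrac12a^{ik}\partial_{ik}Z\big)\cdot\nabla u,\\
f_2&=\tfrac12\partial_\lambda a:D^2u-\partial_iZ^m\,(b^i\partial_mu+a^{ik}\partial_{km}u),\\
f_3&=Z^m\big(\tfrac12\partial_ma:D^2u+\partial_mb\cdot\nabla u\big).
\end{align*}
Since $\beta-2>-\min\{r-1,2\}$, the factors $\partial_\lambda b$, $R$ and $D^2Z$ in $f_1$ are $O(N^{\beta-r})$ in $\C^{\beta-2}$, by \eqref{ZR}. They multiply functions bounded in $\C^{s-1}$. In $f_2$, the factors $\partial_\lambda a$ and $DZ$ are $O(N^{\beta-r})$ in $\C^{\beta-1}$, and they multiply functions bounded in $\C^{s-2}$. So \eqref{product} gives $\|f_1\|_{\beta-2}+\|f_2\|_{\beta-2}\lesssim N^{\beta-r}$. For $f_3$ we use Bernstein's inequality and \eqref{uhigh}. As $2\max\{2-r,0\}\le\beta_0$,
\[
\|f_3\|_{\beta-2}\lesssim\|Z\|_\infty\big(\|Da\|_\infty\|D^2u\|_\infty+\|Db\|_\infty\big)\lesssim N^{\beta_0-r+}\lesssim N^{\beta-r}.
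\]
Now \eqref{euler} gives $\|w_t\|_\beta\lesssim N^{\beta-r}$. By \eqref{ZR} and \eqref{uhigh} we also have
\[
\|Z\cdot\nabla u\|_\beta\lesssim\|Z\|_\beta\|\nabla u\|_\infty+\|Z\|_\infty\|u\|_{\beta+1}\lesssim N^{\beta-r}.
\]
Integrating $\partial_\lambda u$ over $(j,j+1)$, we get $\|u^{j+1}-u^j\|_{\X^\beta}\lesssim N^{\beta-r}$.

Letting $\beta\downarrow\beta_0$ gives the bound $N^{\beta_0-r+}$ in all the spaces $\X^\beta$ with $0\le\beta\le\beta_0$. For the remaining $\beta$, interpolation with $\|D^l(u^{j+1}-u^j)\|_\infty\lesssim N^l$, $l$ large, gives $N^{\beta-r+}$. In all cases the exponent is $\max\{\beta,\beta_0\}-r=-\min\{2r-3,r-\beta\}$.
\end{proof}

We can now prove the main result. For $0\le\beta<r$ define
\[
\theta_*(\beta)=\frac{p}{p-2}\,\min\{2r-3,\ r-\beta\}\quad\text{if }p>2,\qquad\theta_*(\beta)=\infty\quad\text{if }p\le2 .
\]
For $p>2$, the number $\theta_*(0)$ is the right-hand side of \eqref{intro}.

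\begin{theorem}\label{thm:main}
Let $p\ge1$, assume Condition \ref{cond}, and let $0\le\beta<r$.
\begin{enumerate}
\item For every weak geometric $p$-rough path $\bx$, equation \eqref{rpde} has a unique solution $\Pi(\bx)$. The solutions driven by any approximating sequence converge to it in $\X^\beta$.
\item As a map into $\X^\beta$, $\Pi$ is of class $C^\theta$ for every $\theta<\theta_*(\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x$ be Lipschitz. By Proposition \ref{prop:rate}, $u^j(x)$ converges in $\X^s$ for every $s<r$, uniformly over $\|x\|\le K$. By \eqref{product} the limit $u(x)$ solves the equation driven by $x$. It is the only solution, by Proposition \ref{prop:schauder}.

Let $(x^n)$ be an approximating sequence for $\bx$, and fix $j$. For the truncated data we can argue as in \cite{CF}. Let $\Phi^n$ be the flow of $V^j\,dx^n$. Then $u^j(x^n)\circ\Phi^n$ solves a parabolic equation without signal. By Theorem \ref{thm:flow}, its coefficients are elliptic uniformly in $n$ and converge in every $L^\infty\C^\sigma$. Proposition \ref{prop:schauder}, applied to the solutions and to their differences, shows that they converge in every $L^\infty\C^\sigma$. Hence $u^j(x^n)$ converges in $\X^\beta$ to a limit $\Pi^j(\bx)$. Since $u^j(x^n)\to u(x^n)$ uniformly in $n$, the sequence $u(x^n)$ converges in $\X^\beta$ as well, and its limit is $\lim_j\Pi^j(\bx)$. Interlacing two approximating sequences shows that the limit depends only on $\bx$. This proves the first assertion.

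Let $\theta<\theta_*(\beta)$. Choose $\mu>1-\frac2q$ and $g<\min\{2r-3,r-\beta\}$ with $\theta\mu<g$. For a Lipschitz path $z$ with $\|z\|\le K$, regard $d_j=u^{j+1}-u^j$ as a function of $\eps\in[-1,1]$ with values in $\X^\beta$. Propositions \ref{prop:rate} and \ref{prop:cost} give
\[
\sup_\eps\|d_j\|_{\X^\beta}\lesssim N^{-g},\qquad\sup_\eps\|\partial_\eps^kd_j\|_{\X^\beta}\lesssim N^{k\mu+\beta+1}.
\]
Interpolating in $\eps$, we get for every integer $k>\theta$
\[
\|d_j\|_{C^\theta([-1,1];\X^\beta)}\lesssim N^{\theta\mu-g+(g+\beta+1)\theta/k}.
\]
For large $k$ the exponent is negative. Thus $u(x+\eps h)=u^0+\sum_jd_j$ is bounded in $C^\theta([-1,1];\X^\beta)$ in terms of $K$. For a general $\bz$, take an approximating sequence $(x^n,h^n)$ with norms at most $C\|\bz\|$. Then $x^n+\eps h^n$ approximates $\bz^\eps$, and the $C^\theta$ bound passes to the pointwise limit.
\end{proof}

\begin{corollary}\label{cor:holder}
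Assume Condition \ref{cond}, and let $\theta\le1$ and $\theta<\theta_*(\beta)$. Then
\[
\|\Pi(\bx)-\Pi(\bx')\|_{\X^\beta}\le C(K)\,\rho_p(\bx,\bx')^\theta\qquad\text{for }\|\bx\|,\|\bx'\|\le K .
\]
In particular, $\Pi$ is Lipschitz on bounded sets for the uniform norm if $p\le2$, or if $p>2$ and $r>2-\frac1p$, that is, $\gamma>p-1-\frac1p$.
\end{corollary}

\begin{proof}
If $p$ is an integer, increase it slightly and decrease $r$ accordingly; this preserves $[p]$ and the strict inequalities. If $\rho_p(\bx,\bx')\le1$, apply Theorem \ref{thm:main} along the line of Lemma \ref{lem:line}. Otherwise use that $\Pi$ is bounded on bounded sets.
\end{proof}

\begin{remark}
The maximum principle passes to the limit, so $\|\Pi(\bx)\|_\infty\le\|\phi\|_\infty$. By linearity and density, $\Pi$ extends to bounded uniformly continuous $\phi$, and remains continuous in $\bx$ for the uniform norm.
\end{remark}

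\subsection{Optimality of the exponent}

Both terms in $\theta_*$ are needed, and both can be caused by the vector fields alone.

\begin{theorem}\label{thm:sharp}
Let $p>2$, $r>\frac32$, $d\ge2$ and $e\ge1$. Let $L_t=\Delta$ and $\phi(y)=\cos y^1$. There is a $V\in\C^{r+p-3}$ such that, for $0\le\beta<r$ and $\theta>\theta_*(\beta)$, the map $\Pi$ is not of class $C^\theta$ into $\X^\beta$. In particular, it is not $\theta$-H\"older on bounded sets if $\theta_*(\beta)<\theta\le1$.
\end{theorem}

\begin{proof}
We may take $e=1$ and $d=2$, letting everything depend on $y^1$ only and setting the other vector fields to zero. Let $N\ge3$ be an integer, and $\gamma=r+p-3$.

\smallskip
\emph{Step 1: the signals.} Let $\ell_0$ be the segment from $(0,0)$ to $(0,1)$, and $\omega$ the segment from $(0,0)$ to $(\pi,0)$. Let $\ell_{k+1}$ be the concatenation of $\ell_k$, $\omega$, the reverse of $\ell_k$ and the reverse of $\omega$. Each step doubles the integral $\int\ee^{i\ell_k^1}\,d\ell_k^2$, because the reversed copy is shifted by $\pi$. The loop $\ell=\ell_{[p]}$ is a commutator of length $[p]+1$, so its step-$[p]$ signature is trivial, while
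\[
c:=\frac1{2\pi}\int\ee^{i\ell^1}\,d\ell^2=\frac{2^{[p]}}{2\pi}.
\]
Parametrize $\ell$ as a $2\pi$-periodic Lipschitz path which rests at the origin during $[\pi,2\pi]$.

Let $H$ be a smooth real $2\pi$-periodic function with $H(0)=0$, to be chosen below, and let $M=\lceil N^{p-2}\rceil$. Let $H_N$ agree with $H$ on $\frac{2\pi}M\mathbb Z$, and be constant on the first half and affine on the second half of each interval of this grid. Put
\[
x_t^N=N^{-1}\ell(MN^2t),\qquad h^N_t=\big(N^{-2/p}H_N(N^2t),\,0\big),\qquad z^N=(x^N,h^N).
\]
We claim that $\sup_N\|z^N\|<\infty$. The period $\tau$ of $x^N$ is comparable to $N^{-p}$, and $z^N$ has speed $O(N^{p-1})$. This gives the bound on intervals shorter than $\tau$. The path $h^N$ moves only while $x^N$ rests. Hence between two multiples $t',t$ of $\tau$ the loops drop out, and the signature of $z^N$ is that of the segment $(0,h^N_t-h^N_{t'})$. Its length is at most $CN^{-2/p}\min\{1,N^2|t-t'|\}\le C|t-t'|^{1/p}$. Chen's relation gives the claim.

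\smallskip
\emph{Step 2: a single frequency.} Take $V_1=1$ and $V_2=-N^{-\gamma}\cos Ny$, and first use the initial value $\ee^{iy}$. Fix $\zeta\in\R$, put $\eps=\zeta N^{2/p-1}$, and let $u$ be driven by $x^N+\eps h^N$. The function $w(t,y)=u(t,y+x_t^{N,1}+\eps h_t^{N,1})$ solves
\[
\partial_tw=\partial_y^2w+N^{2-r}\operatorname{Re}\big(f_N(N^2t)\,\ee^{iNy}\big)\,\partial_yw,\qquad
f_N(\vartheta)=MN^{2-p}\,(\dot\ell^2\ee^{i\ell^1})(M\vartheta)\,\ee^{i\zeta H_N(\vartheta)}.
\]
The functions $f_N$ are $2\pi$-periodic and uniformly bounded, and they converge weakly to $f=c\,\ee^{i\zeta H}$. Let $\chi$ be the periodic solution of $\chi'+\chi=f$. Uniformly in $\vartheta\ge0$,
\[
\chi_N(\vartheta):=\int_0^\vartheta\ee^{\vartheta'-\vartheta}f_N(\vartheta')\,d\vartheta'=\chi(\vartheta)-\ee^{-\vartheta}\chi(0)+o(1).
\]
Write $w=\sum_n\xi_n^{-1}g_n(t)\,\ee^{i\xi_ny}$ with $\xi_n=1+nN$. Then $g_n(0)=\delta_{n0}$ and
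\begin{equation}\label{modes}
\dot g_n=-\xi_n^2g_n+\tfrac i2N^{2-r}\xi_n\big(f_Ng_{n-1}+\bar f_Ng_{n+1}\big),
\end{equation}
where $f_N$, and below $\chi_N$, are evaluated at $N^2t$. The sequence $m_n=\sup_{t\le T}|g_n|$ is bounded, and
\[
m_n\le CN^{1-r}(m_{n-1}+m_{n+1})\quad(n\ne0),\qquad|g_0-\ee^{-t}|\le CN^{2-r}(m_{-1}+m_1).
\]
Since $r>\frac32$, it follows that $\sup_{n\ne0}m_n=O(N^{1-r})$ and $g_0=\ee^{-t}+o(1)$. Inserting this in \eqref{modes}, we get uniformly in $t$
\[
g_1=\tfrac i2N^{1-r}\big(\ee^{-t}\chi_N+o(1)\big),\qquad g_{-1}=-\tfrac i2N^{1-r}\big(\ee^{-t}\bar\chi_N+o(1)\big),
\]
and then
\[
\frac d{dt}(\ee^tg_0)=\tfrac i2N^{3-2r}\big(\operatorname{Im}(f_N\bar\chi_N)+o(1)\big).
\]

Let $t_N$ be the largest multiple of $2\pi N^{-2}$ in $[0,T]$. At this time $u=w$. The Fourier coefficients $\hat u(1)$ and $\hat u(1+N)$ of $u(t_N,\cdot)$ therefore satisfy
\begin{equation}\label{limits}
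N^{2r-3}\big(\hat u(1)-\ee^{-t_N}\big)\to\tfrac i2T\ee^{-T}A_0(\zeta),\qquad N^r\hat u(1+N)\to\tfrac i2\ee^{-T}A_1(\zeta),
\end{equation}
where $A_0(\zeta)=\frac1{2\pi}\int_0^{2\pi}\operatorname{Im}(f\bar\chi)$ and $A_1(\zeta)=\chi(0)$. For the initial value $\cos y$ these two coefficients are halved, since $\bar u$ does not contain the frequencies $1$ and $1+N$.

Both $A_0$ and $A_1$ are bounded on $\R$, with $A_0(0)=0$ and $A_1(0)=c$. For $f=c\,\ee^{i\vartheta}$ the same two expressions equal $c^2/2$ and $c/(1+i)$, and they are continuous in $f\in L^2(0,2\pi)$. We choose $H$ with $H(\vartheta)=\vartheta$ on all but a short final piece of $[0,2\pi]$. Then $A_0(1)\ne A_0(0)$ and $A_1(1)\ne A_1(0)$. So neither function agrees with a polynomial on $\mathbb Z$.

\smallskip
\emph{Step 3: a fixed vector field.} Let $V_1=1$ and $V_2=-\sum_{N\ge3}N^{-\gamma}\psi_N(y)\cos Ny$. Here the cutoffs $\psi_N$ are bounded in $C_b^\infty$, their supports are at mutual distance at least one, and $\psi_N=1$ on an interval $I_N$ with centre $y_N\in2\pi\mathbb Z$. Then $V\in\C^\gamma$.

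For the signals $x^N+\eps h^N$, $|\eps|\le1$, the drift is bounded by a constant depending only on $N$, and on $I_N$ it agrees with the drift of Step 2. By the Feynman--Kac formula, the two solutions differ at a point by at most twice the probability that the diffusion started there leaves $I_N$. We take $I_N$ so long that this difference is at most $\ee^{-N}$ on $[y_N-2\pi,y_N+2\pi]$.

Choose $\varphi\in C_c^\infty(-2\pi,2\pi)$ with $\sum_k\varphi(\cdot+2\pi k)=\frac1{2\pi}$. For $n\ge1$, integration against $\varphi(y-y_N)\ee^{-iny}$ gives the $n$-th Fourier coefficient of a periodic function. Applied at time $t_N$, it is a functional of norm $O(n^{-\beta})$ on $\X^\beta$. With $\hat u(n)$ defined as twice this functional, \eqref{limits} holds for $u=\Pi(x^N+\eps h^N)$.

Suppose that $\Pi$ is of class $C^\theta$ into $\X^\beta$, and fix an integer $k>\theta$. Take $k$-th differences in $\zeta$, with step one, of the two left-hand sides in \eqref{limits}. By Step 1 they are
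\[
O\big(N^{2r-3-\theta(1-2/p)}\big)\qquad\text{and}\qquad O\big(N^{r-\beta-\theta(1-2/p)}\big).
\]
If $\theta>\theta_*(\beta)$, one of these tends to zero. Then $A_0$ or $A_1$ agrees with a polynomial on $\mathbb Z$, contrary to Step 2.
\end{proof}

\begin{remark}
Since $\theta_*(0)\to0$ as $r\downarrow\frac32$, no H\"older exponent is valid for all $V\in\C^{p-3/2}$ when $p>2$. So the restriction on $r$ in Theorem \ref{thm:main} cannot be relaxed for these $p$.
\end{remark}

\section{Application to SPDEs}\label{sec:bm}

Let $B$ be a Brownian motion in $\R^d$ with Stratonovich lift $\mathbf B$, and let $B^n$ be its piecewise linear interpolation with mesh $T/n$. Friz and Riedel \cite{FR} proved that almost surely
\begin{equation}\label{FR}
\rho_p(B^n,\mathbf B)=O(n^{-\eta})\qquad\text{for all }p>2\text{ and }\eta<\tfrac12-\tfrac1p .
\end{equation}
We write $\delta_\eps\mathbf B$ for the lift of $\eps B$, and $T_h\mathbf B$ for the lift of $B+h$ when $h$ is a Cameron--Martin path. Because $\theta_*\to\infty$ as $p\downarrow2$, smoothness in the noise requires no differentiability of $V$.

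\begin{proposition}
Let $r>\frac32$ and $0\le\beta<r$. Let $a,b,\phi$ be as in Condition \ref{cond}, and let $V\in\C^{r-1}$. Almost surely $\Pi(B^n)\to u=\Pi(\mathbf B)$ in $\X^\beta$, and the maps
\[
\eps\mapsto\Pi(\delta_\eps\mathbf B),\qquad\eps\mapsto\Pi(T_{\eps h}\mathbf B)
\]
are infinitely differentiable in $\X^\beta$, for all Cameron--Martin paths $h$. If $a$ and $b$ are bounded H\"older continuous functions of $(t,y)$, then $u$ solves the Stratonovich SPDE in its It\^o form,
\begin{equation}\label{ito}
du=\Big(L_tu+\tfrac12\sum_iV_i\cdot\nabla(V_i\cdot\nabla u)\Big)dt-\sum_iV_i\cdot\nabla u\,dB^i,
\end{equation}
in the sense of distributions.
\end{proposition}

\begin{proof}
For $p>2$ close to $2$, Condition \ref{cond} holds with $r+2-p$ in place of $r$. The corresponding $\theta_*(\beta)$ tends to infinity as $p\downarrow2$. Convergence follows from \eqref{FR}. The paths $(0,B)$ and $(B,h)$ have canonical lifts which are $p$-rough paths for all $p>2$. For the second one, the mixed integrals are Stieltjes integrals, and the variation of $h$ on $[t',t]$ is $O(|t-t'|^{1/2})$. Theorem \ref{thm:main} gives the smoothness.

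Under the last assumption, the truncated data satisfy the hypotheses of \cite[Section 4]{CF}. So $\Pi^j(\mathbf B)$ is adapted and solves \eqref{ito} with these data. It converges to $u$ in $\X^s$ for some $s\in(\frac32,r)$, almost surely. By \eqref{product}, the $dB$ integrands converge in $L^\infty\C^{s-1}$ and the $dt$ integrands in $L^\infty\C^{s-2}$. After pairing with a test function, all terms converge in probability.
\end{proof}

In particular, the solution with noise $\eps B$ has a pathwise expansion in powers of $\eps$ to every order. The Lipschitz estimate also gives a rate in the Wong--Zakai theorem.

\begin{corollary}
Let $a,b,\phi$ be as in Condition \ref{cond} with $r=2$. Let $p>2$ and $V\in\C^\gamma$ with $\gamma>p-1-\frac1p$. Then almost surely $\|\Pi(B^n)-\Pi(\mathbf B)\|_\infty=O(n^{-\eta})$ for every $\eta<\frac12-\frac1p$.
\end{corollary}

\begin{proof}
Condition \ref{cond} holds for some $r>2-\frac1p$. Combine Corollary \ref{cor:holder} and \eqref{FR}.
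\end{proof}

\section{SPDEs with fractional noise}\label{sec:fbm}

Fractional Brownian motion with Hurst index $H>\frac14$ has a canonical lift $\mathbf X$, which is a geometric $p$-rough path for all $p>1/H$ \cite[Chapter 15]{FV}. Let $a,b,\phi$ be smooth in space, with $a$ uniformly elliptic, and let $V\in\C^\gamma$. We apply Theorem \ref{thm:main} with $p\downarrow1/H$.

If $H\ge\frac12$ and $\gamma>\frac32-2H$, the solution $\Pi(\delta_\eps\mathbf X)$ is almost surely an infinitely differentiable function of $\eps$ in the uniform norm. If $H<\frac12$ and $\gamma>\frac1H-\frac32$, it is of class $C^\theta$ in $\eps$ for all
\[
\theta<\frac1{1-2H}\,\min\Big\{2\gamma+3-\frac2H,\ \gamma+3-\frac1H\Big\}.
\]
Theorem \ref{thm:sharp} concerns bounds that are uniform over bounded sets of rough paths. We do not claim that these exponents, or the Wong--Zakai rate above, are optimal for typical sample paths.

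\end{document}
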